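# Normal order and Gaussian fluctuations of $p$-adic valuations of binomial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(a_n)$ be a multiple binomial sum, that is, the diagonal of a rational function over $\mathbb Q$. We prove that for all but finitely many primes $p$,
$$\nu_p(a_n)=(\lambda+o(1))\log_p n$$
for almost all $n$ in each residue class, to a suitable fixed modulus, on which $a_n$ is not eventually zero. When the recurrence of $(a_n)$ is irreducible and its characteristic roots satisfy a mild condition, we prove a central limit theorem. In particular, if a prime $p\ne17$ divides some Apéry number, then the $p$-adic valuations of the Apéry numbers are asymptotically normal, with mean and variance equal to positive multiples of $\log n$.

## 1. Introduction

Fix a prime $p$ and let $\nu_p$ be the $p$-adic valuation. The theorems of Legendre and Kummer express the valuation of a ratio of factorials through base-$p$ digits, so its statistics are those of digit sums; see Drmota and Krattenthaler [DK], and [AMM] for other first order recurrences. A *sum* of such ratios is much harder, because its terms may cancel $p$-adically. In 1992 Strauss, Shallit and Zagier [SSZ] found the exact formula
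$$\nu_3\Big(\sum_{k<n}\binom{2k}k\Big)=\nu_3\Big(n^2\binom{2n}n\Big).$$
Z.-W. Sun [S] studied the sums
$$s_n(h,m)=\sum_{k=0}^{n-1}\frac{(hk)!}{k!^h\,m^k}.\tag{1.1}$$
He proved $\nu_p(s_n(2,m))\ge\nu_p(n)$ for odd $p\mid m-4$, and conjectured similar bounds for $s_n(p-1,1)$. For the Apéry numbers
$$A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2,$$
Delaygue [De] confirmed conjectures of Beukers by showing that $\nu_p(A_n)$ is at least the number of base-$p$ digits $d$ of $n$ with $p\mid A_d$.

These results concern special sums, and they are mostly lower bounds. We know of no published result giving the true order of $\nu_p(A_n)$ for even one prime that divides some $A_n$. Here we treat all sums of this kind.

By a *binomial sum* we mean a sequence whose $n$th term is the coefficient of $(x_1\cdots x_s)^n$ in the Taylor series of a fixed rational function over $\mathbb Q$. By [BLS] these are exactly the multiple sums built from binomial coefficients and geometric sequences. A sequence has *normal order* $\lambda\log_pn$ if, for every $\varepsilon>0$, it differs from $\lambda\log_pn$ by at most $\varepsilon\log n$ outside a set of natural density zero. Random variables $X_N$ are *bounded in probability* if $\limsup_N\mathbb P(|X_N|>C)\to0$ as $C\to\infty$.

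**Theorem 1.1.** *For every binomial sum $(a_n)$ there is an integer $M\ge1$ with the following property. Let $p$ be a sufficiently large prime and let $0\le c<M$. Then either $a_{Mn+c}=0$ for all large $n$, or $\nu_p(a_{Mn+c})$ has normal order $\lambda\log_pn$ for some real number $\lambda=\lambda(p,c)\ge0$.*

The proof applies to every prime at which the $a_n$ are integral and which is *admissible* in the sense of Section 2. All large primes are admissible, and for particular sums one can say more.

**Corollary 1.1.** *Let $h\ge2$ and $m$ be integers, and let $p\ge5$ be a prime not dividing $hm$. Then $\nu_p(s_n(h,m))$ has normal order $\lambda\log_pn$ for some $\lambda\in[0,(h-1)/2]$.*

*Proof.* By Lemma 2.4, $p$ is admissible. So each class $c$ modulo $M$ has an exponent $\lambda_c$, where we put $\lambda_c=\infty$ if $s_n=s_n(h,m)$ eventually vanishes on the class. By Legendre's formula, the valuation of $t_n=s_{n+1}-s_n$ has normal order $\frac{h-1}2\log_pn$. The rational function $(s_{n+M}-s_n)/t_n$ is nonzero, since for $M>1$ it has a pole at $n=1-M$. Hence $\lambda_c\le(h-1)/2$. Now $s_{n+1}-s_n=t_n$ gives $\lambda_{c+1}\ge\lambda_c$, so all $\lambda_c$ are equal. ∎

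Our second theorem describes the fluctuations.

**Theorem 1.2.** *Let $(a_n)$ be a binomial sum, not eventually zero, which satisfies*
$$P_r(n)a_{n+r}+\cdots+P_0(n)a_n=0,\qquad P_i(x)=c_ix^s+(\text{lower terms})\in\mathbb Z[x].$$
*Suppose that the recurrence operator is irreducible over $\overline{\mathbb Q}(n)$, that $c_0c_r\neq0$, and that the roots $\alpha_1,\dots,\alpha_r$ of $\sum c_iX^i$ have distinct $r$th powers. Let $p$ be a sufficiently large prime, let $n$ be uniformly distributed in $\{2,\dots,N\}$, and let $N\to\infty$.*

(i) *There are $\lambda,\sigma\ge0$ such that*
$$\frac{\nu_p(a_n)-\lambda\log_pn}{\sqrt{\log_pn}}$$
*converges in distribution to the normal law with mean $0$ and variance $\sigma^2$.*

(ii) *If $\sigma=0$, then $\nu_p(a_n)-\lambda\log_pn$ is bounded in probability.*

(iii) *Suppose that $a_{pm+d}\equiv a_ma_d\pmod p$ for all $m\ge0$ and $0\le d<p$, and that $p\nmid a_j$ for some $j\ge1$. Then $\lambda>0$ implies $\sigma>0$.*

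Here it suffices that $p$ be as described after Theorem 1.1, that $p\nmid rc_0c_r$, and that the $\alpha_i^r$ remain distinct modulo $p$.

**Corollary 1.2.** *Let $p\ne17$ be a prime, and let $Z_p$ be the number of $d\in\{0,\dots,p-1\}$ with $p\mid A_d$. If $Z_p=0$, then $p$ divides no $A_n$. Otherwise there are $\lambda_p\ge Z_p/p$ and $\sigma_p>0$ such that, for every real $y$,*
$$\lim_{N\to\infty}\frac1N\,\#\Big\{n\le N:\ \nu_p(A_n)\le\lambda_p\log_pn+y\sigma_p\sqrt{\log_pn}\Big\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-u^2/2}\,du .$$

*Proof.* The congruence in (iii) is due to Gessel [G], and it gives the first assertion. As $Z_2=Z_3=0$, we may assume $p\ge5$, so $p$ is admissible by Lemma 2.4. We have
$$(n+2)^3A_{n+2}-(2n+3)(17n^2+51n+39)A_{n+1}+(n+1)^3A_n=0,$$
with $\alpha_{1,2}=17\pm12\sqrt2$ and $\alpha_1^2-\alpha_2^2=2^4\cdot3\cdot17\sqrt2$. By Petkovšek's criterion [P], a hypergeometric solution would be $\alpha_i^n$ times a rational function. This is impossible, because the formal solutions begin with $\alpha_i^nn^{-3/2}$. So the operator is irreducible. Delaygue's bound gives $\lambda_p\ge Z_p/p$, and (iii) applies because $A_1=5$ and $A_2=73$. ∎

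Thus the lower bounds of Beukers and Delaygue have the right order of magnitude for almost all $n$.

The theorems say nothing about an individual $n$, so they do not bear on the conjectures in [S]. The constant $\lambda$ is a Lyapunov exponent, for which we have no closed form. We also leave open the fluctuations for reducible recurrences.

The starting point is a recursion $v(pn+d)=\Phi_d(n)v(n)$ with $p$-adic analytic matrices $\Phi_d$. This extends the regular sequences of Allouche and Shallit [AS], and it is a form of Dwork's Boyarsky principle [Dw]. The theory of random matrix products [BQ] suggests what to expect. It does not apply directly, since each factor depends on all the higher digits, and since the integers form a null set in $\mathbb Z_p$. We overcome both difficulties by combining the digit recursion with the recurrence in $n$. The use of Szemerédi's theorem [Sz] for zeros of recurrent sequences goes back to Bézivin [B].

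Section 2 constructs the digit recursions. Section 3 is devoted to Theorem 1.1, and Section 4 to Theorem 1.2.

## 2. Some Lemmas

Let $K$ be a finite extension of $\mathbb Q_p$, which we enlarge when convenient, and let $\nu$ be its valuation, with $\nu(p)=1$. Let $\mathcal A$ be the ring of power series over $K$ that converge on some disc of radius greater than $1$, and let $\mathcal F$ be its fraction field. Every nonzero element of $\mathcal A$ is a polynomial times a unit, so $\mathcal A$ is a principal ideal domain.

Put $\nu(\sum g_jx^j)=\min_j\nu(g_j)$. This defines a discrete valuation on $\mathcal F$, invariant under $x\mapsto x+1$. For vectors and matrices we take the minimum over the entries. Topological terms refer to this valuation.

If $g$ ranges over a compact set of nonzero vectors with entries in $\mathcal A$, then
$$\sup_g\ \operatorname{meas}\{\xi\in\mathbb Z_p:\nu(g(\xi))>t\}\to0\qquad(t\to\infty).\tag{2.1}$$
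Indeed, each $g$ has finitely many zeros, and for fixed $t$ the set in (2.1) is a locally constant function of $g$.

We identify two sequences if they agree for large $n$. Then $\mathcal F$ acts on $K$-valued sequences by $(gb)(n)=g(n)b(n)$. For $q=p^f$ put
$$(Sb)(n)=b(n+1),\qquad(\Lambda_db)(n)=b(qn+d),\qquad\Lambda=\Lambda_0 .$$
Thus $\Lambda_d=\Lambda S^d$ and $S\Lambda_d=\Lambda_dS^q$.

A *digit module* of base $q$ is a finite-dimensional $\mathcal F$-space $V$ of sequences such that

* $SV=V$;
* $\Lambda V$ spans $V$;
* $V$ is spanned by a finitely generated $\mathcal A$-module stable under $\Lambda_0,\dots,\Lambda_{q-1}$.

A basis of that $\mathcal A$-module, written as a column $v$, satisfies
$$v(n+1)=T(n)v(n),\qquad v(qn+d)=\Phi_d(n)v(n)\qquad(n\ge m_0).\tag{2.2}$$
Here $T\in GL_r(\mathcal F)$, $\Phi_d\in M_r(\mathcal A)$ and $\det\Phi_d\ne0$. We take $m_0$ so large that $T$ is regular and invertible at all integers $n\ge m_0$.

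A subspace stable under $S$ and $\Lambda$ is again a digit module, and a digit module of base $p$ is also one of base $p^f$. We call $p$ *admissible* for a sequence if the sequence lies in a digit module of base $p$.

The *order* of a sequence $b$ of rational numbers is the dimension of the $\mathbb Q(x)$-span of its shifts. The *sections* of $b$ are the sequences $b(dn+c)$ with $d\ge1$. We call $b\neq0$ *nondegenerate* if it has finite order and all its sections have that same order. Binomial sums have finite order [BLS].

**Lemma 2.1.** *Let $V$ be a finite-dimensional space of sequences over $\mathbb Q(x)$ or over $\mathcal F$, with $SV=V$. Let $V_M$ be the span of the sequences $b(Mn)$, $b\in V$.*

(i) *For some $M$, every map $b\mapsto b(dn+c)$ preserves linear independence in $V_M$. In particular, no nonzero element of $V_M$ vanishes on an infinite arithmetic progression.*

(ii) *If $V$ is a digit module, then so is every $V_M$.*

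(iii) *If $a$ has finite order, then for some $M$ every section $a(Mn+c)$ is zero or nondegenerate.*

*Proof.* (i) Since $SV_M=V_M$, the map sends a basis of $V_M$ to a spanning set of $V_{Md}$. Choose $M$ with $\dim V_M$ minimal.

(ii) The first two conditions are clear. For the third, use the entries of $v(Mn+i)$ for $0\le i\le M$. If $Md+i=qi'+d'$ with $0\le d,d'<q$, then $i'\le M$ and
$$v(M(qn+d)+i)=\Phi_{d'}(Mn+i')\,v(Mn+i').$$

(iii) Apply (i) to the span of the shifts of $a$. For $b\in V_M$, the order of $b(dn+c)$ is then the dimension of the span of the $S^{id}b$, $i\ge0$. This is independent of $c$, and it does not increase when $d$ is replaced by a multiple. Choose $d$ to minimize it for all $b=a(Mn+c)$ with $0\le c<M$, and replace $M$ by $Md$. ∎

The next lemma collects the known geometric facts that we use. Put $\theta=t\,d/dt$.

**Lemma 2.2.** *Let $(a_n)$ be a binomial sum. There are a squarefree $D\in\mathbb Z[t]$ with $D(0)\ne0$, and a system $\theta y=Gy$ over $\mathbb Q[t,1/(tD)]$ with regular singularities and rational exponents, having the following properties.*

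(i) *We have $\sum a_nt^n=ey$ for a row $e$ over $\mathbb Q[t,1/(tD)]$ and a solution $y$ with entries in $\mathbb Q((t))$.*

(ii) *For each large $p$ there is an invertible matrix $H$ such that $y(t)\mapsto H(t)y(t^p)$ maps solutions to solutions, and both $H$ and $H^{-1}$ have the form*
$$\sum_{j\ge0}p^{\,j-c}\,\frac{H_j(t)}{t^cD(t)^{p(2j+c)}} .\tag{2.3}$$
*Here $c$ is a constant, the $H_j$ have entries in $\mathbb Z_p[t]$, and each term has a pole of order at most $c$ at $\infty$.*

By Christol [C], (i) holds for a Gauss–Manin system, and such systems are regular with rational exponents [Ka]. For large $p$ the underlying family has a relative normal crossings compactification with good reduction, so the system has an overconvergent Frobenius structure; see [Ke, Ch. 22] and [Sh]. Kedlaya and Tuitman [KT, Theorem 2.1 and its corollary] show that modulo $p^j$ the Frobenius matrix has poles of bounded order at $0$ and $\infty$, and of order at most $pj+O(\log(j+2))$ at the zeros of $D$. Applied to the system and its dual, this gives (2.3).

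**Lemma 2.3.** *All sufficiently large primes are admissible for a given binomial sum.*

*Proof.* Write $[g]$ for the coefficient sequence of a Laurent series $g$, and let $\Lambda_d$ act on Laurent series through their coefficients, with $q=p$. For a row $e$ put $\nabla e=\theta e+eG$. If $y$ is a solution, then $[(\nabla e)y](n)=n\,[ey](n)$.

Fix an extension $\mathcal E$ of the bundle of rows to $\mathbb P^1$ on which the connection has logarithmic poles. For large $p$ it has good reduction, and the singular points stay distinct modulo $p$. Fix an integer $b\ge0$. Let $\mathcal M_j$ be the $\mathbb Z_p$-module of sections of $\mathcal E$ with poles of order at most $j$ at the zeros of $D$, and of order at most $b$ at $0$ and $\infty$.

For $j\ge j_0$, the quotient $\mathcal M_j/\mathcal M_{j-1}$ is the full module of leading terms at the zeros of $D$. On leading terms $\nabla$ acts as $tD'(t)(\mathrm{Res}-j)$. So the induced map to $\mathcal M_{j+1}/\mathcal M_j$ has determinant $\chi(j)$ times a unit, where $\chi$ is a monic polynomial with rational roots, independent of $p$ and $b$. Enlarge $j_0$ beyond these roots. Then
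$$\chi(j)\mathcal M_{j+1}\subseteq\nabla\mathcal M_j+\mathcal M_j\qquad(j\ge j_0).$$
For large $p$ we have $\sum_{j_0\le i<j}\nu(\chi(i))\le j/4+O(1)$. Hence each element of $\mathcal M_j$ is $\sum_ig_i(\nabla)\epsilon_i$, where the $\epsilon_i$ are a basis of $\mathcal M_{j_0}$ and the $g_i$ are polynomials with $\deg g_i\le j$ and $\nu(g_i)\ge-j/4-O(1)$.

Let $y$ run through the finite-dimensional space of solutions over $\mathbb Q_p((t))$. Let $\mathcal L$ be the $\mathcal A$-span of all $[\epsilon_iy]$, and put $V=\mathcal F\mathcal L$. The estimate just obtained shows that, for any constant $c'$,
$$e=\sum_{j\ge J}p^je_j,\quad e_j\in\mathcal M_{2j+c'}\quad\Longrightarrow\quad[ey]=\sum_ig_i[\epsilon_iy],\quad g_i\in\mathcal A,\quad\nu(g_i)\ge J/2-O(1).\tag{2.4}$$

The pole order of a row at $0$ or at $\infty$ can be lowered by applying a nonzero polynomial in $\nabla$, namely the characteristic polynomial of $\nabla$ on leading terms. So $V$ is independent of $b$, and it contains $[ey]$ for every row $e$ over $\mathbb Q_p[t,1/(tD)]$. In particular $a\in V$ and $SV=V$.

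The map in Lemma 2.2(ii) is injective, hence bijective, on our space of solutions. Writing $y=H(t)\tilde y(t^p)$, we get
$$\Lambda_d[ey]=[\Lambda_d(eH)\,\tilde y].$$
Since $D(t)^p\equiv D(t^p)\pmod p$, the binomial theorem lets us replace $D(t)^p$ by $D(t^p)$ in the denominators of (2.3), and conversely. Also $\Lambda_d(P/D(t^p)^j)=\Lambda_d(P)/D^j$. So $\Lambda_d$ turns a row of the form (2.3) into a constant multiple of a series as in (2.4). It divides the pole orders at $0$ and $\infty$ by $p$, up to a bounded error. For large $b$ we conclude that $\Lambda_d\mathcal L\subseteq\mathcal L$.

Finally, let $e^{(J)}$ be the partial sums of the expansion (2.3) of $\epsilon_i(t^p)H^{-1}$. Then $[e^{(J)}y]\in V$, and (2.4), with a larger $b$, gives $\Lambda[e^{(J)}y]\to[\epsilon_i\tilde y]$. Subspaces of $V$ are closed, so $\Lambda V$ spans $V$. ∎

The two corollaries do not need Lemma 2.2.

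**Lemma 2.4.** *Every prime $p\ge5$ is admissible for $A_n$. If $p\nmid hm$, it is also admissible for $s_n(h,m)$.*

*Proof.* Let $\mathcal G$ be the ring of power series converging on $|x|,|y|\le p^{1/2}$, with the supremum norm. We have $(pk)!=(-p)^kk!\,\Gamma_p(pk)$. The function $\Gamma_p(py)$ is analytic for $\nu(y)>\frac1p+\frac1{p-1}-1$ (see [Co, §11.6]), and its inverse is $\Gamma_p(-py)$. So it is a unit of $\mathcal G$.

Put $t(n,k)=\binom nk^2\binom{n+k}k^2$ and $\Sigma_g(n)=\sum_kg(n,k)t(n,k)$ for $g\in\mathcal G$. For $0\le d,e<p$ we then have $t(pn+d,pk+e)=\phi_{d,e}(n,k)t(n,k)$, with $\phi_{d,e}\in\mathcal G$ and $\phi_{0,0}$ a unit. Therefore
$$\Lambda_d\Sigma_g=\Sigma_{g^*},\qquad g^*=\sum_eg(px+d,py+e)\,\phi_{d,e}.$$
Telescoping gives $\Sigma_{g_j}=0$ for
$$g_j=(y-x)^2(y+x+1)^2(y+1)^j-y^{j+4}=(j+2)y^{j+3}+\cdots\qquad(j\ge0).$$
So $y^j$ reduces to a combination of $1,y,y^2$ with coefficients in $\frac1{j!}\mathbb Z[x]$ of degree at most $4j$. Consequently each $\Sigma_g$ lies in the $\mathcal A$-span of $\Sigma_1,\Sigma_y,\Sigma_{y^2}$, and depends continuously on $g$. Let $V$ be the $\mathcal F$-span of these three sequences.

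Modulo $\mathcal F$-combinations of $g_0$ and $g_1$, every polynomial is a multiple of $(y+x+1)^2$. Since $(n+k)^2t(n-1,k)=(n-k)^2t(n,k)$, this gives $S^{-1}V\subseteq V$.

If $P$ is a polynomial and $g=P(x/p,y/p)(1-y^{p-1})^{p^J}$, then for $d=0$ we have $g^*\to P\phi_{0,0}$ as $J\to\infty$. These limits are dense in $\mathcal G$, so $\Lambda V$ spans $V$.

For (1.1) put $t(k)=(hk)!/(k!^hm^k)$ and $\Sigma_g(n)=\sum_{k<n}g(k)t(k)$, where $g\in\mathcal G$ depends on $y$ only. If $z\equiv1\pmod p$, then $z^y\in\mathcal G$. So we may assume that either $m=h^h$ or $m\not\equiv h^h\pmod p$. As before $t(pk+e)=\phi_e(k)t(k)$ with $\phi_0$ a unit, and $\Lambda_d\Sigma_g\in\Sigma_{g^*}+\mathcal At$, where $g^*=\sum_eg(py+e)\phi_e$.

Telescoping gives $\Sigma_{g_j}(n)=n^{j+h-1}t(n)$ for
$$g_j=\frac{h^h}m(y+1)^j\prod_{i=1}^{h-1}\Big(y+\frac ih\Big)-y^{j+h-1}.$$
The leading coefficient of $g_j$ is $j+(h-1)/2$ in the first case, and a unit in the second. So every $\Sigma_g$ lies in the $\mathcal A$-span of $t$ and the $\Sigma_{y^i}$ with $i<h$, and depends continuously on $g$. Their $\mathcal F$-span is stable under $S$, and it is spanned by its image under $\Lambda$ by the same approximation. ∎

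Now fix a digit module, and identify the sequence $Rv$ with the row $R\in\mathcal F^r$. Then
$$SR=R(x+1)T(x),\qquad\Lambda_dR=R(qx+d)\Phi_d(x).$$
For $0\le w<q^k$ define the matrix $\Phi_{w,k}$ by $v(q^kn+w)=\Phi_{w,k}(n)v(n)$, and put $R_{w,k}=R(q^kx+w)\Phi_{w,k}(x)$. The row $R_{w,k}$ is obtained from $R$ by applying $\Lambda_d$ for the successive digits $d$ of $w$, starting with the lowest.

Fix $\tau\in(0,1)$ such that the $\Phi_d$, a polynomial multiple of $T$, and any given starting row in $\mathcal A^r$ converge on $|x|\le p^\tau$. For $R=\sum_jR^{(j)}x^j\neq0$ put
$$\nu_\tau(R)=\inf_j\big(\nu(R^{(j)})-\tau j\big),\qquad\kappa(R)=\nu(R)-\nu_\tau(R)\ge0.$$
We call $\kappa(R)$ the *complexity* of $R$. A scalar series $g$ has at most $\kappa(g)/\tau$ zeros in the closed unit disc. The set
$$\mathcal B_L=\{R:\nu(R)=0,\ \kappa(R)\le L\}\subset\mathcal A^r$$
is compact, since its coefficients lie in compact sets and tend to zero uniformly.

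**Lemma 2.5.** *There is a constant $C_0$ such that, for every nonzero $R\in\mathcal A^r$, the increments $\Delta_d=\nu(\Lambda_dR)-\nu(R)$ satisfy*
$$-C_0\le\Delta_d\le C_0(1+\kappa(R)),\qquad\kappa(\Lambda_dR)\le\min\{\kappa(R),\Delta_d\}+C_0,$$
$$\frac1q\sum_{d=0}^{q-1}\kappa(\Lambda_dR)\le\frac{\kappa(R)}p+C_0 .$$

*Proof.* We may assume $\nu(R)=0$. Choose an entry of $R$ with nonzero reduction. This reduction is a polynomial of degree at most $\kappa(R)/\tau$. Let $z_d$ be the multiplicity of $d$ as its root. Then $\tau z_d\le\kappa(R)$, and the average of $\tau z_d$ is at most $\kappa(R)/p$.

Put $R'=R(qx+d)$. The coefficient of $x^{z_d}$ shows that $0\le\nu(R')\le fz_d$. The function $u\mapsto\nu_u(R')$ is concave and vanishes at $u=f$. Hence
$$\kappa(R')\le\tau\nu(R')/f\le\tau z_d.$$
Multiplication by $\Phi_d$ changes $\nu$ by a bounded amount, because $\Phi_d\in GL_r(\mathcal F)$, and it lowers $\nu_\tau$ by at most a constant. All the assertions follow. ∎

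In particular, for a fixed $R$ and uniformly random $w$, the mean of $\kappa(R_{w,k})$ is bounded in $k$. Thus the normalized rows stay in a compact set with high probability.

## 3. Proof of Theorem 1.1

We first show that the valuation of a term is governed by the valuation of its row.

**Lemma 3.1.** *Let $V$ be a digit module in which no nonzero element vanishes on an infinite arithmetic progression. Let $b=Rv\ne0$ with $R\in\mathcal A^r$. If $n$ is uniformly distributed in $[0,q^\ell)$, then $\nu(b(n))-\nu(R_{n,\ell})$ is bounded in probability as $\ell\to\infty$.*

*Proof.* For $j\le\ell$ write $n=w+q^{\ell-j}m$ with $0\le w<q^{\ell-j}$. Let $Z_j^{(\ell)}$ be $R_{w,\ell-j}$, divided by a power of a fixed uniformizer so as to have valuation $0$. If $m\ge m_0$, then
$$\nu(b(n))=\nu(R_{w,\ell-j})+\nu\big(Z_j^{(\ell)}(m)v(m)\big).$$
By Lemma 2.5, $|\nu(R_{n,\ell})-\nu(R_{w,\ell-j})|$ has mean $O(j)$. Taking $j$ large but fixed, we obtain the required lower bound for $\nu(b(n))$.

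Suppose that the upper bound fails. Then there are $\eta>0$ and $t_\ell\to\infty$ such that $\nu(b(n))-\nu(R_{n,\ell})>t_\ell$ has probability at least $\eta$ for infinitely many $\ell$.

By compactness of the sets $\mathcal B_L$, we can pass to a subsequence along which $(Z_j^{(\ell)})_{j\ge0}$ converges in distribution to a process $(Z_j)_{j\ge0}$. Since $\kappa$ is lower semicontinuous, $\mathbb E\,\kappa(Z_j)$ is bounded. Since the $\Lambda_e$ are continuous and injective, $Z_{j-1}$ is almost surely the normalization of $\Lambda_eZ_j$ for some digit $e$.

Let $\mathcal N_j$ be the set of $m\in[m_0,q^j)$ with $Z_j(m)v(m)=0$. As $m$ is independent of $w$, our assumption gives
$$\mathbb E\,|\mathcal N_j|\ge\eta q^j-m_0\qquad\text{for all }j.\tag{3.1}$$
We will show that $|\mathcal N_j|=o(q^j)$ almost surely, which contradicts (3.1).

Fix $d\ge1$. For a nonzero row $Z\in\mathcal A^r$, let $s=s(Z)$ be the dimension of the span of the $S^{id}Z$, $i\ge0$, and put
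$$W(Z)=Z\wedge S^dZ\wedge\cdots\wedge S^{(s-1)d}Z\ne0 .$$
The identity $S^{id}\Lambda_eZ=\Lambda_eS^{idq}Z$ shows that $s(\Lambda_eZ)\le s(Z)$. We claim that, with $C$ independent of $Z$,
$$s(\Lambda_eZ)=s(Z)\quad\Longrightarrow\quad\nu(W(\Lambda_eZ))\ge\nu(W(Z))-C .\tag{3.2}$$

Let $\mathcal O$ be the valuation ring of $\mathcal F$, and choose $c$ such that $S'=p^cS^d$ preserves $\mathcal O^r$. The $\mathcal O$-module generated by all $S'^iZ$ is free of rank $s$. Its reduction is spanned by the iterates of one vector under a semilinear map, so the first $s$ iterates form a basis of the reduction. By Nakayama's lemma they form a basis of the module. Hence $Y=\bigwedge_{i<s}S^{idq}Z$ satisfies $\nu(Y)\ge\nu(W(Z))-O(1)$.

A fixed polynomial clears the denominators of $Y$. The substitution $x\mapsto qx+e$ does not lower the valuation of an element of $\mathcal A$. As $W(\Lambda_eZ)=Y(qx+e)\bigwedge^s\Phi_e$, this proves (3.2).

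Almost surely $\kappa(Z_j)=O(j^2)$, by the Borel–Cantelli lemma. The integers $s(Z_j)$ are nondecreasing in $j$, hence eventually constant. From then on, (3.2) and Lemma 2.5 give
$$\nu(W(Z_j))\le\nu(W(Z_{j-1}))+O(1+\kappa(Z_j)).$$
So $\nu(W(Z_j))\le O(j^3)$. After multiplication by a fixed polynomial, $W(Z_j)$ has entries in $\mathcal A$ and $\nu_\tau\ge-O(j^2)$. Therefore $W(Z_j)$ vanishes at only $O(j^3)$ integers $m\ge m_0$.

Suppose that $m,m+d,\dots,m+(r-1)d$ all lie in $\mathcal N_j$, and that $W(Z_j)(m)\ne0$. All the rows $S^{id}Z_j$ are regular at $m$. By Cramer's rule, each is a combination of the first $s(Z_j)$ of them with coefficients regular at $m$. So the nonzero sequence $Z_jv\in V$ vanishes at $m+id$ for every $i\ge0$, contrary to the hypothesis.

Thus, almost surely, for each $d$ the set $\mathcal N_j$ contains only $O(j^3)$ progressions with $r$ terms and difference $d$. Given $\varepsilon>0$, Szemerédi's theorem provides $B$ such that any $\varepsilon B$ out of $B$ consecutive integers contain an $r$-term progression. Cutting $[0,q^j)$ into blocks of length $B$, we get $|\mathcal N_j|\le\varepsilon q^j+O(j^3)$, as required. ∎

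*Proof of Theorem 1.1.* Choose $M$ by Lemma 2.1(iii), and let $p$ be admissible (Lemma 2.3). Let $b$ be a nonzero section $a(Mn+c)$. It is nondegenerate, of order $\rho$ say. For each $d\ge1$,
$$b,\ S^db,\ \dots,\ S^{(\rho-1)d}b\quad\text{form a basis of the }\mathbb Q(x)\text{-span of the shifts of }b,\tag{3.3}$$
because a relation among them would lower the order of $b(dn)$.

Assume first that $b=Rv$ lies in a digit module of base $p$ satisfying the hypothesis of Lemma 3.1. The valuation of a nonzero polynomial in $n$ is bounded in probability, so we may take $R\in\mathcal A^r$.

For $\xi\in\mathbb Z_p$ write $\xi=w_k+p^k\xi_k$ with $0\le w_k<p^k$, and put $\Phi(\xi)=\Phi_{w_1}(\xi_1)$. Then
$$R_{w_k,k}(\xi_k)=R(\xi)\,\Phi(\xi)\Phi(\xi_1)\cdots\Phi(\xi_{k-1}).$$
The map $\xi\mapsto\xi_1$ preserves Haar measure. The matrix $\Phi$ is bounded, and $\nu(\det\Phi(\xi))$ is integrable. By Oseledets' theorem over local fields [Ra], the limit
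$$\lambda_b(\xi)=\lim_{k\to\infty}\frac1k\,\nu\big(R_{w_k,k}(\xi_k)\big)$$
exists and is finite for almost every $\xi$. The same holds for every nonzero element of $V$. Directly from the definition, almost everywhere,
$$\lambda_{gb}=\lambda_b\ \ (g\in\mathcal F^\times),\qquad\lambda_{b+b'}\ge\min(\lambda_b,\lambda_{b'}),\qquad\lambda_{Sb}(\xi)=\lambda_b(\xi+1).$$

Hence $\min_i\lambda_{b_i}(\xi)$ is the same for all bases $(b_i)$ of the span in (3.3), and it is invariant under $\xi\mapsto\xi+1$. That translation is ergodic, so the minimum is a constant $\lambda$ almost everywhere. By (3.3),
$$\min_{0\le i<\rho}\lambda_b(\xi+ip^j)=\lambda\qquad\text{for all }j\text{ and almost all }\xi.\tag{3.4}$$
If the set $\{\lambda_b>\lambda\}$ had positive measure, it would have relative measure greater than $1-1/\rho$ in some residue class modulo some $p^j$. This contradicts (3.4). So $\lambda_b=\lambda$ almost everywhere.

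The tail $\xi_k$ is uniformly distributed and independent of $w_k$. By Lemma 2.5 and (2.1), $\nu(R_{w_k,k}(\xi_k))-\nu(R_{w_k,k})$ is bounded in probability. Therefore $\nu(R_{w_k,k})/k\to\lambda$ in probability.

By Lemma 3.1, $\nu(b(n))/\ell\to\lambda$ in probability for $n<p^\ell$. Every $N$ lies between two consecutive powers of $p$, so $\nu(b(n))$ has normal order $\lambda\log_pn$.

In general, Lemma 2.1(i) and (ii) give $M'$ such that the nondegenerate sequences $b_e=b(M'n+e)$, $0\le e<M'$, all lie in a digit module of the kind just treated. So $\nu(b_e(n))$ has a normal order $\lambda_e\log_pn$. By (3.3) with $d=M'$, each $b_e$ is a $\mathbb Q(x)$-combination of shifts of any other $b_{e'}$. Hence $\lambda_e\ge\lambda_{e'}$, and all these numbers coincide. They are nonnegative, because the $a_n$ are $p$-integral for large $p$. ∎

## 4. Proof of Theorem 1.2

Let $T$ be the companion matrix of the recurrence, and let $S$ act on rows by $SR=R(x+1)T(x)$. We assume that $K$ contains the $\alpha_i$, that $p\nmid rc_0c_r$, and that the $\alpha_i^r$ are distinct in the residue field.

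**Lemma 4.1.** *For every $d\ge1$, the space $\mathcal F^r$ is irreducible under $S^d$, and every $\mathcal F$-linear endomorphism commuting with $S^d$ is a scalar in $K$.*

*Proof.* We have $T\in GL_r(\mathcal O_K[[1/x]])$, and $T(\infty)$ has distinct eigenvalues in the residue field. Remove the off-diagonal terms one power of $1/x$ at a time, dividing only by the units $\alpha_i-\alpha_j$. This gives $B\in GL_r(\mathcal O_K[[1/x]])$ whose rows satisfy $SB_i=\beta_iB_i$, with $\beta_i(\infty)=\alpha_i$.

Let $\mathcal K$ be the field obtained by completing $\mathcal O_K[[1/x]][x]$ $p$-adically and inverting $p$. It contains $\mathcal F$. For $g\in\mathcal K^\times$, the reduction of $g(x+1)/g(x)$ is a power series in $1/x$ with constant term $1$. So the lines $\mathcal KB_i$ are pairwise nonisomorphic, and every $S$-stable subspace of $\mathcal K^r$ is spanned by some of the $B_i$.

Consider the reduced echelon basis of an $S$-stable subspace of $\mathcal F^r$. Its entries lie both in $\mathcal F$ and in the fraction field of $\mathcal O_K[[1/x]]$. By Weierstrass preparation, a polynomial multiple of such an entry has no negative powers of $x$ and only finitely many positive ones. So the entries lie in $K(x)$. Irreducibility over $\overline{\mathbb Q}(x)$ persists under extension of the constants. Hence $\mathcal F^r$ is irreducible under $S$, for every $K$.

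A periodic element of $\mathcal F$ is constant. So an endomorphism commuting with $S$ has its characteristic polynomial over $K$, and after adjoining an eigenvalue we see that it is scalar.

Now let $K$ contain the $d$th roots of unity. An endomorphism commuting with $S^d$ is a sum of endomorphisms $\phi$ with $S\phi=\zeta\phi S$ and $\zeta^d=1$. A nonzero $\phi$ of this kind is invertible. Its determinant has period $d$, so it is constant, and thus $\zeta^r=1$. Over $\mathcal K$, the existence of $\phi$ forces $\alpha_i\equiv\zeta\alpha_j$ in the residue field for some $i,j$. Then $i=j$ and $\zeta=1$, so $\phi$ is scalar.

Finally, $\mathcal F^r$ is the sum of the $S$-translates of any minimal $S^d$-stable subspace, so it is semisimple under $S^d$. Having only scalar endomorphisms, it is irreducible. ∎

In the next two lemmas, $U$ is any digit module of dimension $r$ that is irreducible under every $S^d$. We use the notation of Section 2 for it.

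**Lemma 4.2.** *Given $L$ and $\varepsilon>0$, there is $C$ with the following property. For $R\in\mathcal B_L$, $k\ge0$ and any interval $I\subseteq[0,q^k)$, we have*
$$0\le\nu(R_{w,k})-\nu(\Phi_{w,k})\le C\tag{4.1}$$
*for all but $\varepsilon|I|+C$ values $w\in I$. One can also choose $C$ so that (4.1) has probability at least $1-\varepsilon$ for uniformly random $w<q^k$, for all $k$.*

*Proof.* The lower bound always holds. Put $T_i=T(x+i-1)\cdots T(x)$. For $w+i<q^k$,
$$\Phi_{w+i,k}=T_i(q^kx+w)\,\Phi_{w,k},\qquad R_{w+i,k}=(S^iR)(q^kx+w)\,\Phi_{w,k}.\tag{4.2}$$
By Szemerédi's theorem, choose $B$ such that any $\varepsilon B/2$ elements of $[0,B)$ contain an $r$-term progression. For each $r$-term progression $P\subseteq[0,B)$, the matrix $M_P$ with rows $S^iR$ $(i\in P)$ is invertible, by irreducibility.

Let $Q$ be a nonzero polynomial clearing the denominators of the $T_i$ with $i<B$. The functions
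$$g_R=Q\prod_P\det(QM_P),\qquad R\in\mathcal B_L,$$
form a compact subset of $\mathcal A\setminus\{0\}$. By (2.1) there is $t$ such that every set $E_R=\{\xi\in\mathbb Z_p:\nu(g_R(\xi))>t\}$ has measure at most $\varepsilon/(2B)$. For some $k_0$ independent of $R$, these sets are unions of classes modulo $q^{k_0}$, and $\nu(g_R(q^kx+w))\le t$ whenever $w\notin E_R$ and $k\ge k_0$.

For such $w$ and $k$, the matrices $T_i(q^kx+w)$ and $M_P^{-1}(q^kx+w)$ have valuations bounded below. By (4.2), each progression $P$ contains an $i$ for which (4.1) holds at $w+i$. So (4.1) fails for fewer than $\varepsilon B/2$ elements of $[w,w+B)$.

Cut $I$ into blocks of length $B$. At most $\varepsilon|I|/(2B)+O(1)$ of them begin in $E_R$, which proves the first assertion for $k\ge k_0$. For bounded $k$, Lemma 2.5 shows that (4.1) holds for all $w$ once $C$ is large. This also gives the last assertion. ∎

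Let $d_1,d_2,\dots$ be independent uniform digits. For $i\le k$, let $\psi(i,k)=\nu(\Phi_{w,k-i})$, where $w$ has the digits $d_{i+1},\dots,d_k$. Put $\psi_k=\psi(0,k)$.

**Lemma 4.3.** *There are constants $\gamma$ and $s\ge0$ such that $(\psi_k-\gamma k)/\sqrt k$ converges in distribution to the normal law with mean $0$ and variance $s^2$. If $s=0$, then $\psi_k-\gamma k$ is bounded in probability.*

*Proof.* Consider the defect
$$\delta(i,k)=\psi(0,k)-\psi(0,i)-\psi(i,k)\ge0 .$$
Apply Lemma 4.2 to a row of least valuation of the matrix at time $i$, whose complexity has bounded mean. This shows that $\delta(i,k)$ is bounded in probability, uniformly in $i$ and $k$. We claim that also
$$\|\delta(i,k)\|_2=O(\log^3k)\qquad(k\ge2).\tag{4.3}$$

From time $i$ on, follow the $2r$ rows of the two matrices that define $\psi(0,j)$ and $\psi(i,j)$. Fix a large $L$, and call a time $j$ *good* if the sum of the complexities of these rows is at most $L$.

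By Lemma 2.5, a sum of at most $2r$ complexities grows by at most a constant in one step. While it exceeds $L$, its conditional mean is multiplied by at most $3/4$ at each step. Apply this first to the $r$ rows started at time $0$, and then to all $2r$ rows. Outside an event of probability $O(k^{-10})$, all complexities up to time $k$ are $O(\log k)$, and all stretches of $[i,k]$ without a good time have length $O(\log k)$. Across such a stretch, $\delta_j=\delta(i,j)$ changes by $O(\log^2k)$.

By Lemma 4.2 there is $C$ such that, conditionally on the past at any good time $j\le k$, we have $|\delta_k-\delta_j|\le C$ with probability at least $2/3$. Let $j'$ be the first good time in $(j,k]$ with $|\delta_{j'}-\delta_j|>2C$. Applying the same bound at $j'$ gives $\frac23\mathbb P(j'\text{ exists})\le\frac13$, that is,
$$\mathbb P(j'\text{ exists})\le\tfrac12 .\tag{4.4}$$
So, outside an event of probability $O(k^{-10})$, the step from $j$ to $j'$ can be repeated only $O(\log k)$ times. Each repetition changes $\delta_j$ by $O(\log^2k)$. Since always $\delta(i,k)=O(k^2)$ by Lemma 2.5, we obtain (4.3).

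Put $Y_k=\psi_k-\mathbb E\psi_k$ and fix $b\ge2$. Cut $[0,k]$ into $\lfloor k/b\rfloor$ blocks of length $b$ and a remainder. Merge the blocks along a balanced binary tree. At height $u$ there are $O(k/(2^ub))$ defects. They are independent, and each has $L^2$ norm $O(\log^3(2^ub))$. Summing over $u$, we find
$$\frac{\mathbb E\psi_k}k=\frac{\mathbb E\psi_b}b+O\Big(\frac{\log^3b}b\Big)+o(1),\qquad\Big\|Y_k-\sum_{i\le k/b}Y_b^{(i)}\Big\|_2\le\Big(O\Big(\frac{\log^3b}{\sqrt b}\Big)+o(1)\Big)\sqrt k$$
as $k\to\infty$, where the $Y_b^{(i)}$ are independent copies of $Y_b$. Hence there are $\gamma$ and $s$ with
$$\mathbb E\psi_b=\gamma b+O(\log^3b),\qquad\|Y_b\|_2=s\sqrt b+O(\log^3b).\tag{4.5}$$
The classical central limit theorem for fixed $b$, followed by $b\to\infty$, proves the first assertion.

Now let $s=0$, and put $\mathcal Q_k(h)=\sup_y\mathbb P(y\le\psi_k\le y+h)$. Fix $\eta\in(0,1/2)$ and suppose that $\mathcal Q_k(h)\le1-\eta$. By the Kolmogorov–Rogozin inequality [Ro], there is $B=B(\eta)$ such that a sum of $B$ independent copies of $\psi_k$ lies in any given interval of length $3h$ with probability at most $1/4$.

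The defects are uniformly bounded in probability. So there is $h_0(B)$ such that $\psi_{Bk}$ exceeds such a sum by an amount in $[0,h_0]$ with probability at least $3/4$. If $h\ge h_0$, it follows that $\mathcal Q_{Bk}(2h)\le1/2$. By iteration, $\mathcal Q_{B^jk}(2^jh)\le1/2$ for all $j\ge1$. This contradicts (4.5), which gives $\|Y_{B^jk}\|_2=O(j^3)$.

Therefore $\psi_k-m_k$ is bounded in probability, where $m_k$ is a median of $\psi_k$. It follows that $m_{k+l}=m_k+m_l+O(1)$, and so $m_k=\gamma k+O(1)$. ∎

*Proof of Theorem 1.2.* Let $V$ be a digit module of base $p$ containing $a$, and put $u=(a,Sa,\dots,S^{r-1}a)^{\mathsf T}$. By Lemma 4.1, the entries of $u$ are independent over $\mathcal F$ and span an irreducible $S$-stable subspace $V^1$. This subspace need not be stable under $\Lambda$, so we first relate it to one that is.

Extend $V^1$ to a composition series $V^1\subset V^2\subset\cdots$ of $S$-stable subspaces of $V$. The spans of the $\Lambda V^i$ are $S$-stable and have the same dimensions, so they form another composition series. The isomorphism class of each new factor depends only on that of the old one. Thus $\Lambda$ induces a surjection, hence a permutation, of the finite set of classes of composition factors.

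So for some $q=p^f$, the entries of $u(qn)$ span a subspace isomorphic to $V^1$. From now on we use the base $q$.

Let $\mathcal C$ be the $K$-space of columns $z\in V^r$ with $z(n+1)=T(n)z(n)$. By Lemma 4.1 and Schur's lemma, the entries of a $K$-basis of $\mathcal C$ are independent over $\mathcal F$. They span a subspace $V'\cong V^1\otimes_K\mathcal C$.

We have $u(qn)=\Phi_0(n)u'(n)$ for some $\Phi_0\in GL_r(\mathcal F)$ and $u'\in\mathcal C$. Comparing the recurrences of both sides gives $T_q(qx)\Phi_0(x)=\Phi_0(x+1)T(x)$. Hence $(Fz)(n)=\Phi_0(n)^{-1}z(qn)$ defines a $K$-linear automorphism $F$ of $\mathcal C$, and
$$z(qn+d)=\Phi_d(n)\,(Fz)(n),\qquad\Phi_d=T_d(qx)\Phi_0 .$$

After enlarging $K$ and rescaling $\Phi_0$, we may assume that $F$ fixes a nonzero vector. Its entries span a digit module $U\cong V^1$, to which Lemmas 4.2 and 4.3 apply. Make one change of basis over $\mathcal F$ in all $z\in\mathcal C$, so that $\Phi_d\in M_r(\mathcal A)$. Write $Qa=Ru$, with a nonzero polynomial $Q$ and $R\in\mathcal A^r$. Then, for $m\ge m_0$,
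$$(Qa)(q^km+w)=R_{w,k}(m)\,(F^ku)(m).\tag{4.6}$$
In coordinates on $\mathcal C$ we have $\nu(F^ku)=\mu k+O(1)$ for some $\mu$, because the powers of a unipotent $p$-adic matrix are bounded.

(i) and (ii). The space $V'$ is a digit module. By Lemma 4.1, each of its $S^d$-stable subspaces has the form $V^1\otimes\mathcal C'$, and so is $S$-stable. The elements of $V'$ vanishing on a given progression of difference $d$ form such a subspace, and therefore vanish identically. Thus Lemma 3.1 applies to $V'$.

Together with (4.6) and Lemma 4.2, it shows that, for $n$ uniform in $[0,q^\ell)$ with digits $d_1,\dots,d_\ell$,
$$\nu_p(a_n)-\psi_\ell-\mu\ell\quad\text{is bounded in probability.}\tag{4.7}$$
Here $\psi_\ell$ may be replaced by $\psi_{\ell-j}$ for any fixed $j$.

If $q^{\ell-1}\le N<q^\ell$, then (4.7) remains true for $n$ uniform in $\{2,\dots,N\}$. The law of the lowest $\ell-j$ digits is then within $O(q^{-j})$ of the uniform law in total variation. Also, $\log_pn-f\ell$ is bounded in probability. So (i) and (ii) follow from Lemma 4.3, with
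$$\lambda=(\gamma+\mu)/f,\qquad\sigma=s/\sqrt f.$$

(iii). Suppose that $\lambda>0$ and $s=0$. Let $R_k$ be the row obtained from $R$ by applying the random digits $d_1,\dots,d_k$, and put $X_k=\nu(R_k)-\gamma k$. Fix a large $L\ge\gamma+C_0$, and call $k$ good if $\kappa(R_k)\le L$. By Lemma 2.5 there are almost surely infinitely many good times.

By Lemmas 4.2 and 4.3 there is $C$ such that, from any good time $j$ and for each $k\ge j$, we have $|X_k-X_j|\le C$ with probability at least $2/3$. The argument for (4.4), with $k\to\infty$, shows the following:
$$\text{with probability at least }\tfrac12,\text{ the values of }X\text{ at good times differ by at most }4C.\tag{4.8}$$

On the other hand, the congruences in (iii) give arbitrarily large $w_1$ with $p\nmid a_{w_1}$. Take such a $w_1\ge m_0$ with $Q(w_1)\ne0$. For large $J$, the term with index $q^Jw_1+w_1$ is also prime to $p$. So (4.6) gives $\nu(\Phi_{w_1,J})\le-\mu J+O(1)$. By (4.2), the same bound holds at $w_1+i$ for each fixed $i\ge0$.

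Apply Lemma 4.2 with $\varepsilon=1/2$ to a fixed long interval beginning at $w_1$. For every $R'\in\mathcal B_L$ we obtain $w<q^J$ with
$$\nu(R'_{w,J})-\gamma J\le-f\lambda J+O(1),$$
uniformly in $R'$ and $J$. Fix $J$ so that the right side is less than $-4C$.

Thus from every good time there is a string of $J$ digits that lowers $X$ by more than $4C$. At the moment within this string when $X$ is least, the last increment of $\nu$ is at most $\gamma$. By Lemma 2.5 that moment is good.

Each good time is followed by such a string with conditional probability at least $q^{-J}$, so almost surely this happens at some good time. This contradicts (4.8). Hence $\sigma>0$. ∎
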